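\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cY{{\mathcal Y}}
\def\cB{{\mathcal B}}

\begin{document}

\title{Dirac's theorem on long cycles for non-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.3in}

\begin{abstract}
We prove the exact analogue of Dirac's theorem on 2-connected graphs for hypergraphs with edges of arbitrary sizes. An $n$-vertex 2-connected hypergraph with minimum degree at least $2^a+1$ has a Berge cycle of length at least $\min\{2a+1,n\}$, and minimum degree $2^a+2$ forces length at least $\min\{2a+2,n\}$. We also determine, for all $n\geq k\geq 3$, the largest minimum degree of an $n$-vertex hypergraph with no Berge path on $k$ vertices, and solve the same problem for connected and for 2-connected hypergraphs. This answers a question of F\"uredi, Kostochka and Luo. All the results follow from one structural theorem on longest cycles.
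\end{abstract}

\section{Introduction}

\subsection{Dirac's theorems for graphs}

We write $\delta(G)$ for the minimum degree of a graph $G$, and $c(G)$ for the length of a longest cycle in $G$.

\begin{thm}[Dirac~\cite{D}]\label{th:D}
Let $G$ be a graph on $n\geq 3$ vertices.
\begin{itemize}
\item[\rm(i)] If $\delta(G)\geq n/2$, then $G$ is hamiltonian.
\item[\rm(ii)] If $G$ is connected, then it has a path on at least $\min\{2\delta(G)+1,n\}$ vertices.
\item[\rm(iii)] If $G$ is 2-connected, then $c(G)\geq\min\{2\delta(G),n\}$.
\end{itemize}
\end{thm}

Part (iii) is the strongest of the three, since the other two are quick consequences of it. Without a connectivity assumption, one can guarantee only paths and cycles of about half these lengths.

\subsection{Known results on Berge paths and cycles}

A hypergraph $\cH$ is a family of distinct nonempty subsets, called edges, of a finite vertex set $V(\cH)$. In a \emph{multihypergraph}, several edges may have the same vertex set; such edges are \emph{copies} of each other. The degree $\deg(v)$ counts all edges containing $v$, including $\{v\}$ if it is an edge. The minimum degree is $\delta(\cH)$.

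A {\bf Berge path} on $\ell$ vertices is a sequence $v_1,e_1,v_2,\ldots,e_{\ell-1},v_\ell$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$. If $\ell\geq2$, then a further edge containing $v_\ell$ and $v_1$ closes it into a {\bf Berge cycle} of length $\ell$. The vertices of the path or cycle are $v_1,\ldots,v_\ell$; its edges may contain other vertices too. The largest length of a Berge cycle is $c(\cH)$, and $\cH$ is \emph{hamiltonian} if $c(\cH)=|V(\cH)|$.

The {\bf incidence graph} $I(\cH)$ is the bipartite graph whose \emph{nodes} are the vertices of $\cH$ and the edges of size at least two, with $v$ adjacent to $e$ when $v\in e$. We identify Berge paths and cycles with the corresponding paths and cycles of $I(\cH)$. We call $\cH$ \emph{connected} or \emph{2-connected} if $I(\cH)$ is.

For $r$-uniform hypergraphs, the study of degree conditions for Berge cycles goes back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. Ma, Hou and Gao~\cite{MHG} treated long paths. Kostochka, Luo and McCourt found the exact threshold for hamiltonicity~\cite{KLM0}, and then proved uniform analogues of Theorem~\ref{th:D}(iii) in~\cite{KLM1,KLM2}.

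For edges of arbitrary sizes, the following is known.

\begin{thm}[F\"uredi, Kostochka, Luo~\cite{FKL}]\label{th:FKL}
Let $\cH$ be an $n$-vertex hypergraph and let $k\geq3$.
\begin{itemize}
\item[\rm(i)] Let $n\geq15$. If $n$ is odd and $\delta(\cH)\geq 2^{(n-1)/2}+1$, or $n$ is even and $\delta(\cH)\geq 2^{n/2-1}+2$, then $\cH$ is hamiltonian.
\item[\rm(ii)] If $\delta(\cH)\geq 2^{k-2}+1$, then $\cH$ has a Berge path on $k$ vertices.
\item[\rm(iii)] If $\delta(\cH)\geq 2^{k-2}+2$, then $c(\cH)\geq k$.
\end{itemize}
\end{thm}

Salia~\cite{S} extended part (i) to a P\'osa-type condition. Part (ii) is sharp when $k-1$ divides $n$. F\"uredi, Kostochka and Luo asked for the exact bound for the remaining values of $n$, and for connected and 2-connected hypergraphs.

We answer these questions and prove the non-uniform analogue of Theorem~\ref{th:D}(iii). Connectivity lowers the required degree from about $2^k$ to about $2^{k/2}$. Our proofs use no earlier result other than Menger's theorem.

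\section{New results}

For an integer $c\geq1$, put
\[
F(c):=\begin{cases}2^{a}&\text{if } c=2a,\\ 2^{a}+1&\text{if } c=2a+1.\end{cases}
\]
This function is nondecreasing. Our main result is the following.

\begin{thm}\label{th:cycle}
Let $k\geq3$ and let $\cH$ be a 2-connected $n$-vertex hypergraph. If $\delta(\cH)>F(k-1)$, then $c(\cH)\geq\min\{k,n\}$.
\end{thm}

Two constructions, which appear in~\cite{FKL} for $a=\lfloor (n-1)/2\rfloor$, show that the bound is sharp for all $n\geq k\geq4$. Let $n\geq a+2$, and let $A$ be an $a$-element subset of $[n]$.

\smallskip
\noindent--- Let $\cJ(n,a)$ consist of all nonempty sets with at most one element outside $A$. Its minimum degree is $2^a=F(2a)$. Of any two consecutive vertices on a Berge path or cycle, one lies in $A$. So its cycles have length at most $2a$, and its paths have at most $2a+1$ vertices. It is connected if $a\geq1$, and 2-connected if $a\geq2$.

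\smallskip
\noindent--- Let $\cJ^+(n,a)$ be $\cJ(n,a)$ together with the edge $[n]$. Its minimum degree is $2^a+1=F(2a+1)$. Its cycles have length at most $2a+1$, and its paths have at most $2a+2$ vertices. It is connected if $a\geq0$, and 2-connected if $a\geq1$.

\smallskip
The case $k=n$ gives Theorem~\ref{th:FKL}(i), now without the restriction $n\geq15$.

\begin{cor}\label{cor:ham}
If $n\geq3$, then every $n$-vertex hypergraph $\cH$ with $\delta(\cH)>F(n-1)$ is hamiltonian.
\end{cor}

We turn to paths.

\begin{thm}\label{th:path}
Let $k\geq3$ and let $\cH$ be a connected $n$-vertex hypergraph. If $\delta(\cH)>F(k-2)$, then $\cH$ has a Berge path on $\min\{k,n\}$ vertices.
\end{thm}

This leads to a complete answer to the question from~\cite{FKL}.

\begin{thm}\label{th:alln}
Let $n\geq k\geq3$ and $s:=\bigl\lfloor n/\lceil n/(k-1)\rceil\bigr\rfloor$. The largest minimum degree of an $n$-vertex hypergraph with no Berge path on $k$ vertices is
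\[
\max\{2^{s-1},\,F(k-2)\}.
\]
Among connected hypergraphs it is $F(k-2)$. Among 2-connected hypergraphs it is also $F(k-2)$ if $k\geq5$, and there are no such hypergraphs if $k\leq4$.
\end{thm}

Edges of different sizes may also be given different weights.

\begin{thm}\label{th:weight}
Let $\omega(1)\geq \omega(2)\geq\cdots\geq0$, and let $\cH$ be a 2-connected $n$-vertex hypergraph with $c(\cH)<n$. Then there are a vertex $v$ and integers $x,y\geq0$ with $2x+y\leq c(\cH)$ such that
\[
\sum_{e\ni v}\omega(|e|)\leq \sum_{i=0}^{x}\binom xi \omega(i+1)+y\,\omega(3).
\]
\end{thm}

Take $\omega(1)=\omega(2)=1$ and $\omega(3)=0$, and let $\cH$ be a graph together with all singletons. Then Theorem~\ref{th:weight} becomes Theorem~\ref{th:D}(iii). Between this case and Theorem~\ref{th:cycle} lies the following statement, in which only edges of bounded size are counted.

\begin{cor}\label{cor:rank}
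Let $r,a\geq3$, $j\in\{1,2\}$ and $N:=\sum_{i=0}^{r-1}\binom ai$. If every vertex of a 2-connected $n$-vertex hypergraph $\cH$ lies in at least $N+j$ edges of size at most $r$, then $c(\cH)\geq\min\{2a+j,n\}$.
\end{cor}

For $j=1$, the hypergraph $\cJ(n,a)$ shows that this is sharp for all $n>2a$. For $j=2$, adding the edge $[n]\setminus A$ shows that it is sharp when $2a+2\leq n\leq a+r$.

All these results follow from the next theorem. It finds a vertex outside a longest cycle whose edges are no more numerous, after shrinking, than those of a vertex in the constructions above.

\begin{thm}\label{th:structure}
Let $\cH$ be a 2-connected multihypergraph, and let $C$ be a longest Berge cycle, of length $c$. Let $D$ be a component of $I(\cH)-C$ that contains a vertex of $\cH$. Then there are a vertex $v\in D$, a set $X\subseteq V(\cH)\setminus\{v\}$, and a family $\cY$ of edges containing $v$, with the following properties.
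\begin{itemize}
\item[\rm(a)] $2|X|+|\cY|\leq c$.
\item[\rm(b)] Every edge in $\cY$ has size at least three, and every edge of $C$ containing $v$ is in $\cY$.
\item[\rm(c)] Every edge $e\notin\cY$ containing $v$ can be assigned a set $\varphi(e)$ with
\[
v\in\varphi(e)\subseteq e\cap(X\cup\{v\}),
\]
in such a way that $\varphi(e)=\varphi(e')$ only if $e$ and $e'$ are equal or are copies of each other.
\item[\rm(d)] If $|\cY|=c$, then $\cY$ is the edge set of $C$.
\end{itemize}
\end{thm}

\section{A vertex outside a longest cycle}

This section proves Theorem~\ref{th:structure}. We study a longest path leaving a longest cycle. This device comes from Dirac~\cite{D}, and was used for uniform hypergraphs in~\cite{KLM1,KLM2}. From~\cite[Section~4]{FKL} we take the idea of minimizing the total size of the edges of the path and then shrinking them to triples. What is new is the count~(a). A vertex of $X$ can double the degree and accounts for two vertices of $C$, while an edge of $\cY$ adds one to the degree and accounts for one vertex of $C$.

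We work in $I:=I(\cH)$. The words \emph{vertex} and \emph{edge} always refer to $\cH$. For a path or cycle $P$ in $I$, we write $V(P)$ for the set of its nodes that are vertices, and $P[x,y]$ for the subpath of a path $P$ between the nodes $x$ and $y$.

\subsection{Detours and the choice of $v$}

A \emph{detour} is a path in $I$ that joins two distinct nodes of $C$, has at least one inner node, and has no inner node on $C$.

\begin{lem}\label{lem:detour}
Suppose that $m$ of the inner nodes of a detour are vertices. Then each of the two arcs of $C$ between its ends has at least $m$ vertices in its interior. Consequently $c\geq 2m+b$, where $b$ is the number of its ends that are vertices.
\end{lem}

\begin{proof}
Replacing either arc by the detour gives a Berge cycle, which cannot be longer than $C$.
\end{proof}

A \emph{tail} is a path in $I$ that starts on $C$, has all its other nodes in $D$, and ends at a vertex of $D$. Tails exist because $I$ is connected. Choose a tail $P$ with as many vertices in $D$ as possible. Subject to this, let the sum of the sizes of its edges in $D$ be as small as possible.

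Let $\alpha$ be the first node of $P$, and let $v_1,\ldots,v_q$ be its vertices in $D$, in order. Put $v:=v_q$. If $\alpha$ is a vertex, we also write $v_0:=\alpha$. The edge of $P$ between $v_i$ and $v_{i+1}$ is denoted by $e_i$, and these are the \emph{path edges}. If $\alpha$ is an edge, it is not counted as a path edge.

An edge is \emph{free} if it contains $v$ and lies on neither $C$ nor $P$. So every edge containing $v$ is an edge of $C$, a path edge, or a free edge. For a path edge $e_i$ containing $v$, define
\[
\varphi(e_i):=\{v_i,v_{i+1},v\}.
\]
These sets are pairwise distinct. The set $\varphi(e_{q-1})$ has two elements, and the others have three.

\begin{claim}\label{cl:free}
Every free edge is contained in $V(P)\cup V(C)$. If a free edge has vertex set $\varphi(e_i)$, then it is a copy of $e_i$.
\end{claim}

\begin{proof}
If a free edge $f$ contained a vertex $u\notin V(P)\cup V(C)$, then appending $f$ and $u$ to $P$ would give a tail with $q+1$ vertices in $D$.

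Now let $f$ be a free edge with vertex set $\varphi(e_i)$. Replacing $e_i$ by $f$ gives another tail, so $|f|\geq|e_i|$ by the choice of $P$. Since $f\subseteq e_i$, the two edges have the same vertices.
\end{proof}

Let $U$ be the set of vertices of $C$, other than $\alpha$, that lie in a free edge. Let $\cB$ be the set of edges of $C$, other than $\alpha$, that contain $v$. We distinguish two cases.

\subsection{The case $U\cup\cB\neq\emptyset$}

Call a vertex of $U$ \emph{lonely} if it lies in exactly one free edge. In each free edge $f$ that contains a lonely vertex, choose one such vertex $u_f$, and put $\varphi(f):=\{v,u_f\}$. For every other free edge, put $\varphi(f):=f$.

Let $A$ consist of the chosen vertices $u_f$ and all vertices of $U$ that are not lonely. Then $A\cup\cB\neq\emptyset$. Moreover, any two distinct vertices of $A$ can be assigned two distinct free edges containing them. Define
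\[
T:=\{\alpha\}\cup A\cup\cB,\qquad X:=(T\cap V(\cH))\cup\{v_1,\ldots,v_{q-1}\},
\]
and let $\cY$ be the family of edges of $C$ containing $v$. Note that $\cY\subseteq T$.

Each edge in $\cY$ contains $v$ and two vertices of $C$, so (b) holds. Property (d) is immediate.

For (c), Claim~\ref{cl:free} shows that all images of $\varphi$ lie in $X\cup\{v\}$. The image $\{v,u_f\}$ is used only by $f$, since $u_f$ is not on $P$ and lies in no other free edge. Among the remaining images, Claim~\ref{cl:free} shows that a coincidence can occur only between copies.

It remains to prove (a). The nodes of $T$ split $C$ into $|T|\geq2$ arcs. Each $\beta\in A\cup\cB$ is joined to $v$, directly if $\beta\in\cB$ and through a free edge if $\beta\in A$. Hence $P$ extends to a detour from $\alpha$ to $\beta$ with $q$ inner vertices. Likewise, any two nodes of $A\cup\cB$ are joined by a detour through $v$.

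By Lemma~\ref{lem:detour}, the two arcs ending at $\alpha$ have at least $q$ interior vertices each. The other $|T|-2$ arcs have at least one each. If $T$ consists of $x_T$ vertices and $y_T$ edges, then
\[
c\geq x_T+2q+(x_T+y_T-2)=2(x_T+q-1)+y_T\geq 2|X|+|\cY|.
\]

\subsection{The case $U\cup\cB=\emptyset$}

Now every free edge is contained in $V(P)$, and no edge of $C$ other than possibly $\alpha$ contains $v$. Put $\varphi(f):=f$ for every free edge $f$.

Call a node of $P$ other than $v$ \emph{marked} if it is an edge containing $v$, or a vertex lying in a free edge. The node preceding $v$ on $P$ is marked. Let $w$ be the first marked node of $P$, counting from $\alpha$, and let $Z$ be the node set of $P[w,v]$. Every free edge has all its vertices in $Z$.

A \emph{$Z$--$C$ path} is a path in $I$ that meets $Z$ only in its first node and meets $C$ only in its last node. It may consist of a single node.

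\begin{claim}\label{cl:two}
There are two disjoint $Z$--$C$ paths $Q$ and $Q'$ such that $Q$ starts at $w$. Neither contains a free edge.
\end{claim}

\begin{proof}
If $w=\alpha$, let $Q$ be the single node $\alpha$. Let $Q'$ be a shortest path from $Z\setminus\{\alpha\}$ to $C-\alpha$ in the connected graph $I-\alpha$.

If $w\neq\alpha$, then $Z$ is disjoint from $C$ and $|Z|\geq2$. Menger's theorem gives two disjoint $Z$--$C$ paths. If neither starts at $w$, follow $P$ from $w$ towards $\alpha$ until it first meets one of these paths or $C$. If it meets one of the paths, replace the initial part of that path by the part of $P$ just traversed. Otherwise replace either path by $P[\alpha,w]$.

A free edge is in neither $Z$ nor $C$, so it could only be an inner node of a $Z$--$C$ path. This is impossible, since all its neighbors in $I$ lie in $Z$.
\end{proof}

Let $w'$ be the first node of $Q'$. Then $w'\in Z\setminus\{w\}$, and $w'$ is not on $C$. Let $t$ be the last marked node of $P$ that comes strictly before $w'$; possibly $t=w$.

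Define a path $R$ from $w$ to $w'$ as follows. Go along $P$ from $w$ to $t$. Then go to $v$, directly if $t$ is an edge and through a free edge if $t$ is a vertex. Finally, go back along $P$ from $v$ to $w'$. The path $R$ contains $v$ and every marked node. By Claim~\ref{cl:two}, the union $\Pi:=Q\cup R\cup Q'$ is a detour.

Put $X:=V(R)\setminus\{v\}$. Let $\cY$ consist of $\alpha$, if it is an edge containing $v$, together with all path edges $e_i\ni v$ for which $\varphi(e_i)\not\subseteq X\cup\{v\}$. All vertices of a free edge other than $v$ are marked, and so lie in $X$. Together with Claim~\ref{cl:free}, this proves (c).

\begin{claim}\label{cl:Y}
We have $\cY\subseteq\{w,t,w'\}$, and every edge in $\cY$ has size at least three.
\end{claim}

\begin{proof}
If $\alpha\in\cY$, then $\alpha$ is marked, so $\alpha=w$. In this case $\alpha$ contains $v$ and two vertices of $C$.

A path edge $e_i\ni v$ is marked, so it lies on $P[w,t]$ or on $P[w',v]$. Unless it is one of $w,t,w'$, it is an inner node of one of these two subpaths. Then $v_i$ and $v_{i+1}$ lie on $R$, and $e_i\notin\cY$.

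The only path edge containing $v$ that can have size two is $e_{q-1}$. Suppose that $e_{q-1}=\{v_{q-1},v\}$. If $e_{q-1}=w$, then no other node is marked, and $v$ has only one neighbor in $I$. This contradicts 2-connectivity. So $e_{q-1}\neq w$, and both neighbors of $e_{q-1}$ lie in $Z$. Hence $Q'$ cannot start at $e_{q-1}$. Thus $e_{q-1}$ is an inner node of $R$, which gives $v_{q-1}\in X$ and $e_{q-1}\notin\cY$.
\end{proof}

This proves (b). Let $\varepsilon:=1$ if $w$ is an edge and $\varepsilon:=0$ otherwise. Define $\varepsilon'$ in the same way for $w'$. By Claim~\ref{cl:Y},
\begin{equation}\label{eq:Y}
|\cY|\leq 1+\varepsilon+\varepsilon'.
\end{equation}

We apply Lemma~\ref{lem:detour} to $\Pi$. In the resulting lower bound for $c$, each inner vertex of $\Pi$ contributes $2$, and each end of $\Pi$ that is a vertex contributes $1$.

The $|X|+1$ vertices of $R$ are inner nodes of $\Pi$, except possibly $w$. They therefore contribute at least $2|X|+1+\varepsilon$. If $w'$ is an edge, then the next node of $Q'$ is a vertex outside $R$, and it contributes at least $1$. Hence
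\begin{equation}\label{eq:c}
c\geq 2|X|+1+\varepsilon+\varepsilon'.
\end{equation}
Inequalities~\eqref{eq:Y} and~\eqref{eq:c} give (a).

Finally, suppose that $|\cY|=c$. Then $X=\emptyset$ by (a), so $P[w,t]$ contains no vertex, and $t=w$. Claim~\ref{cl:Y} and~\eqref{eq:c} now give $|\cY|\leq\varepsilon+\varepsilon'<c$, a contradiction. So (d) holds vacuously in this case. This completes the proof of Theorem~\ref{th:structure}. \qed

\section{Dirac-type conditions for long Berge cycles}

\subsection{Excluding the case $|\cY|=c$}

To get exact bounds for short cycles as well, we need to rule out the situation in Theorem~\ref{th:structure}(d).

\begin{lem}\label{lem:nondeg}
Let $\cH$ be a 2-connected multihypergraph, and let $C$ be a longest Berge cycle, of length $c<|V(\cH)|$. Suppose that the edges of $C$ do not all have the same vertex set. Then some longest cycle with the same edges as $C$ has a triple $(v,X,\cY)$ as in Theorem~\ref{th:structure} with $|\cY|<c$.
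\end{lem}

\begin{proof}
Suppose not, and let $C'$ be any longest cycle with the same edges as $C$. By (d), every component of $I(\cH)-C'$ that contains a vertex contains one that lies in all edges of $C$.

We claim that a vertex $u\notin V(C')$ lying in one edge $e$ of $C$ lies in all of them. Let $D$ be the component of $u$, and let $v\in D$ lie in all edges of $C$. Let $e'$ be the edge following $e$ on $C'$. If $u\neq v$, then a path from $u$ to $v$ in $D$ gives a detour from $e$ to $e'$ with at least two inner vertices. One arc of $C'$ between $e$ and $e'$ has only one vertex, which contradicts Lemma~\ref{lem:detour}. So $u=v$, as claimed.

Since $c<|V(\cH)|$, some vertex $v\notin V(C)$ lies in all edges of $C$. Any vertex $u$ of $C$ can be replaced by $v$, giving a longest cycle with the same edges that avoids $u$. By the claim, $u$ lies in all edges of $C$.

Thus every vertex that lies in one edge of $C$ lies in all of them, contrary to the hypothesis.
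\end{proof}

We also use the following inequality for integers $c\geq2$ and $x,y\geq0$:
\begin{equation}\label{eq:F}
\text{if } 2x+y\leq c \text{ and } y<c, \text{ then } 2^x+y\leq F(c).
\end{equation}
To see this, let $h(x):=2^x+c-2x$. This function is nondecreasing on the integers $x\geq1$, and $h(\lfloor c/2\rfloor)=F(c)$. For $x\geq1$ we have $2^x+y\leq h(x)$. For $x=0$ we have $1+y\leq c=h(1)$.

\subsection{Proofs of Theorem~\ref{th:cycle} and Corollary~\ref{cor:ham}}

\begin{proof}[Proof of Theorem~\ref{th:cycle}]
Suppose that $c:=c(\cH)<\min\{k,n\}$. Since $\cH$ is 2-connected, $c\geq2$. The edges of a longest cycle are distinct sets, so Lemma~\ref{lem:nondeg} gives a triple $(v,X,\cY)$ with $|\cY|<c$.

As $\cH$ has no repeated edges, the map $\varphi$ is injective. By (a), (c) and~\eqref{eq:F},
\[
\deg(v)\leq 2^{|X|}+|\cY|\leq F(c)\leq F(k-1),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
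By Theorem~\ref{th:cycle} with $k=n$, it suffices to show that $\cH$ is 2-connected. Suppose that $I(\cH)$ is disconnected or has a cut node. After deleting at most one node, every component still contains a vertex, because every edge node has at least two neighbors.

If the cut node is a vertex, some component has at most $\lfloor(n-1)/2\rfloor$ vertices. These have degree at most $2^{\lfloor(n-1)/2\rfloor}\leq F(n-1)$.

Otherwise some component has at most $\lfloor n/2\rfloor$ vertices. These have degree at most $2^{\lfloor n/2\rfloor-1}+1\leq F(n-1)$. Both cases contradict $\delta(\cH)>F(n-1)$.
\end{proof}

\subsection{Weights and multiplicities}

\begin{proof}[Proof of Theorem~\ref{th:weight}]
Take $(v,X,\cY)$ from Theorem~\ref{th:structure}, and put $x:=|X|$ and $y:=|\cY|$. By (b), each edge in $\cY$ has weight at most $\omega(3)$. Every other edge $e\ni v$ has weight at most $\omega(|\varphi(e)|)$, since $\varphi(e)\subseteq e$. The sets $\varphi(e)$ are distinct subsets of $X\cup\{v\}$ containing $v$, and the bound follows.
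\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Suppose that $c(\cH)<\min\{2a+j,n\}$. Apply Theorem~\ref{th:weight} with $\omega(i)=1$ for $i\leq r$ and $\omega(i)=0$ for $i>r$. For some $0\leq x\leq a$, there is a vertex lying in at most
\[
g(x):=\sum_{i=0}^{r-1}\binom xi+2a+j-1-2x
\]
edges of size at most $r$.

The differences $g(x+1)-g(x)=\sum_{i=0}^{r-2}\binom xi-2$ are nondecreasing. Hence
\[
g(x)\leq\max\{g(0),g(a)\}=\max\{2a+j,\,N+j-1\}.
\]
Since $r,a\geq3$, we have $N\geq 1+a+\binom a2\geq 2a+1$. So $g(x)\leq N+j-1$, a contradiction.
\end{proof}

\begin{rem}
Let $\cH$ be a 2-connected multihypergraph in which every set occurs as an edge at most $\mu\geq2$ times, and let $c(\cH)<|V(\cH)|$. Theorem~\ref{th:structure} gives $\deg(v)\leq\mu2^{|X|}+|\cY|$, and $\mu2^x-2x$ is nondecreasing on the integers $x\geq0$. Hence $\delta(\cH)\leq\mu2^a$ if $c(\cH)=2a$, and $\delta(\cH)\leq\mu2^a+1$ if $c(\cH)=2a+1$.

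For $a\geq2$ both bounds are attained. Take $\mu$ copies of each edge of $\cJ(n,a)$, and in the second case add one copy of $[n]$.
\end{rem}

\section{Dirac-type conditions for long Berge paths}

\begin{proof}[Proof of Theorem~\ref{th:path}]
Let $p$ be the largest number of vertices of a Berge path in $\cH$, and suppose that $p<\min\{k,n\}$. Then $n\geq2$, so $p\geq2$ by connectivity.

Form a multihypergraph $\cH^*$ by adding one new edge $e^*$ that contains all vertices. Deleting $e^*$ from $I(\cH^*)$ leaves the connected graph $I(\cH)$. After deleting any other node, all remaining vertices are adjacent to $e^*$, and every remaining edge still has a neighbor. So $\cH^*$ is 2-connected.

From any Berge cycle of $\cH^*$ we obtain a Berge path of $\cH$ on the same vertices, by deleting $e^*$ if the cycle uses it and any edge otherwise. Conversely, $e^*$ closes a longest Berge path of $\cH$ into a cycle $C$. Thus $C$ is a longest cycle of $\cH^*$, of length $p<n$.

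Let $(v,X,\cY)$ be a triple from Theorem~\ref{th:structure} for a longest cycle with the same edges as $C$. By (b), $e^*\in\cY$. Put $x:=|X|$ and $y:=|\cY|-1$. The edges of $\cH$ are distinct sets, so (a) and (c) give
\[
\deg_{\cH}(v)\leq 2^x+y\qquad\text{and}\qquad 2x+y\leq p-1.
\]

If $p=2$, this gives $\deg_\cH(v)\leq2=F(1)$. If $p\geq3$, then $C$ contains two different edges of $\cH$. By Lemma~\ref{lem:nondeg} we may choose the triple with $y<p-1$, and~\eqref{eq:F} applies. In both cases
\[
\deg_\cH(v)\leq F(p-1)\leq F(k-2),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alln}]
Let $\cH$ be an $n$-vertex hypergraph with no Berge path on $k$ vertices. If some component has at least $k$ vertices, then Theorem~\ref{th:path}, applied to that component, gives $\delta(\cH)\leq F(k-2)$. In particular, this holds when $\cH$ is connected.

Otherwise $\cH$ has at least $\lceil n/(k-1)\rceil$ components. The smallest has at most $s$ vertices, so $\delta(\cH)\leq2^{s-1}$.

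To attain $2^{s-1}$, split $[n]$ into $\lceil n/(k-1)\rceil$ parts whose sizes differ by at most one, and take all nonempty subsets of the parts. To attain $F(k-2)$, take $\cJ(n,a)$ if $k=2a+2$, and $\cJ^+(n,a)$ if $k=2a+3$. These hypergraphs are connected for $k\geq3$ and 2-connected for $k\geq5$.

Finally, let $k\leq4$ and let $\cH$ be 2-connected. Adding all singletons creates no new Berge path on two or more vertices, and makes $\delta(\cH)\geq3>F(k-2)$. By Theorem~\ref{th:path}, $\cH$ has a Berge path on $k$ vertices.
\end{proof}

\section{Concluding remarks}

We record what is not settled here. For cycles in hypergraphs that need not be 2-connected, Theorem~\ref{th:FKL}(iii) is known to be sharp for many values of $n$, and we have not determined the exact bound for the others. In Corollary~\ref{cor:rank} with $j=2$ and $n>a+r$, we have shown only that the threshold is $N+1$ or $N+2$. Our argument shrinks edges, so it needs nonincreasing weights, and it does not recover the uniform theorems of~\cite{KLM0,KLM1,KLM2}.

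\end{document}
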